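\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\mq}{m_{\mathbf{P}}^{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[The charged Penrose inequality without weak flows]
{The Penrose inequality with charge for 2-convex initial data sets,
without weak flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Dolmen's Penrose inequality with charge for
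2-convex Einstein--Maxwell initial data, including the case of equality.
The original proof rests on the weak theory of Dong's $\P$-inverse mean
curvature flow. We replace that theory by one elliptic equation of minimal
surface type. Its solutions are classical and satisfy a monotonicity formula
with no error term, so no limiting flow has to be constructed. The case of
equality follows by applying the resulting mass bound to the leaves of a
smooth foliation. The Riemannian Penrose inequality is not assumed.
\end{abstract}

\maketitle

\section{Introduction}
Penrose \cite{Pen73} argued from cosmic censorship that the area of a black
hole should bound the total mass from below. In the presence of an
electromagnetic field, the expected bound is the mass of the
Reissner--Nordstr\"om black hole with the same area and charge. Dolmen
\cite{Dol26} proved this for a connected horizon in initial data satisfying
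the 2-convexity condition of Dong \cite{Don26a}. The purpose of this paper is
to give a simpler proof of that theorem.

\subsection*{Conventions and notation}
Our setting is that of \cite{Dol26,Don26a}. An initial data set
$(M,g,k;E,B)$ consists of a smooth oriented Riemannian $3$-manifold, a
symmetric $2$-tensor and two vector fields. Put $\P:=(\tr_gk)g-k$ and
\begin{gather*}
16\pi\mu=R+(\tr_gk)^2-|k|^2,\qquad 8\pi J=-\dv\P,\\
\mu_m=\mu-\tfrac1{8\pi}\big(|E|^2+|B|^2\big),\qquad
J_m=J-\tfrac1{4\pi}E\times B .
\end{gather*}
The charged dominant energy condition, the absence of charged matter, and
2-convexity are, in this order,
\begin{equation}\label{eq:hyp}
\mu_m\ge|J_m|,\qquad \dv E=\dv B=0,\qquad \P\ge0 .
\end{equation}
On a surface with unit normal $\nu$ and mean curvature $H$, we write
\[
\theta:=H-\P(\nu,\nu).
\]
A closed surface with $\theta=0$ is a \emph{past apparent horizon}, or simply
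a horizon. The horizon $\Sigma=\partial M$ is \emph{outermost} if $M$ is an
exterior region in the sense of \cite[\S2.6]{Don26a}, that is, if the
interior of $M$ contains no compact immersed horizon. The fluxes of $E$ and
$B$ through $\Sigma$ are $4\pi q_E$ and $4\pi q_B$, and $q^2:=q_E^2+q_B^2$.

\begin{theorem}[Dolmen]\label{thm:main}
Let $(M,g,k;E,B)$ be complete, connected and asymptotically flat, with ADM
mass $m$, and assume \eqref{eq:hyp}. Let $\Sigma=\partial M$ be a connected
outermost past apparent horizon of area at least $4\pi q^2$. Then
\begin{equation}\label{eq:main}
m\ge\sqrt{\frac{|\Sigma|}{16\pi}}+q^2\sqrt{\frac{\pi}{|\Sigma|}} .
\end{equation}
The two sides agree exactly when $k\equiv0$ and $(M,g;E,B)$ is isometric to
the canonical exterior slice of a sub-extremal Reissner--Nordstr\"om
spacetime.
\end{theorem}

These hypotheses are in force throughout. At no extra cost, the proof bounds
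$m$ in terms of other surfaces $S$ enclosing $\Sigma$. Write
$|S|=4\pi\rho(S)^2$, let $4\pi\rho_*(S)^2$ be the least area needed to
enclose $S$, and set
\[
\varphi(S):=1-\frac1{16\pi}\int_S\max(\theta,0)^2 .
\]

\begin{theorem}\label{thm:general}
If $S$ is a smooth connected surface enclosing $\Sigma$, possibly $\Sigma$
itself, and $\varphi(S)\ge q^2/\rho_*(S)^2$, then
\[
2m\ge\rho_*(S)\,\varphi(S)+\frac{q^2}{\rho_*(S)} .
\]
\end{theorem}

For $k\equiv0$, inequality \eqref{eq:main} comes from Jang's monotonicity
formula \cite{Jan79} and the weak inverse mean curvature flow of
Huisken--Ilmanen \cite{HI01}; see \cite{DK12} for rigidity and \cite{KWY17}
for several black holes. Dong \cite{Don26b,Don26a} built a weak theory for
the flow with speed $1/\theta$, found that the terms involving $k$ have a
favorable sign when $\P\ge0$, and settled the uncharged case. Dolmen carried
the electromagnetic energy through that theory. The complete proof thus
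involves weak solutions in $M\times\mathbb R$, their jump regions, the
regularity and convergence of their level sets, a weak growth formula, and a
blow-down analysis of the weak flow. A charged inequality for general $k$ has
since been announced in \cite{OAI26}. We use none of these Penrose
inequalities and no weak flow.

Instead, for $\eps>0$ we solve
\begin{equation}\label{eq:pde}
\Big(g^{ij}-\frac{\nabla^if\,\nabla^jf}{\eps^2+|\nabla f|^2}\Big)
\big(\nabla_{ij}f-|\nabla f|\,k_{ij}\big)=\frac{2|\nabla f|^2}{f},
\end{equation}
with $f=1$ on $\Sigma$ and $f\sim|x|/\ell$ at infinity for some $\ell>0$. For
$\eps=0$ this would be the level set equation of Dong's flow, with time
$2\log f$. To the level sets $N_t=\{f=t\}$ we attach a flux integral $C(t)$.
For every $\eps>0$ it satisfies
\[
C(1)\ge1,\qquad C'(t)\ge\frac{4\pi q^2}{|N_t|},\qquad C(t)\le\frac{2m}{\ell}.
\]
A second flux integral gives $|N_t|\le4\pi\ell^2t^2$, up to an error that is
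$O(\eps)$ in $L^1_{\rm loc}(dt)$. As $\eps\to0$, these facts yield
$2m\ge\ell+q^2/\ell$ and $4\pi\ell^2\ge|\Sigma|$, and \eqref{eq:main}
follows. Only the numbers $\ell$ and $|N_t|$ enter this limit.

The closest earlier method is that of
Agostiniani--Mantegazza--Mazzieri--Oronzio \cite{AMMO22,AMO24}, who use the
same quantity $C$ for $p$-harmonic functions when $k=0$ and $q=0$. The
divergence identity behind it goes back to Stern \cite{Ste22} and
Hirsch--Kazaras--Khuri \cite{HKK22}. In the form we need, it is essentially
one half of an identity of Hirsch \cite{Hir25}, who also noted that the
computation allows an arbitrary right-hand side in the equation. Hirsch
cancels the terms linear in $k$ by coupling to a second function; here they
have a sign, as in \cite{Don26a}. The electromagnetic estimate is Dolmen's.
What we add is the choice \eqref{eq:pde}, which combines classical
solvability, exact monotonicity and control of area, together with a proof of
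rigidity that uses only smooth foliations.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} states the geometric results that we import. Apart
from these we use standard elliptic and parabolic theory and a version of
Sard's theorem. Section~\ref{sec:smooth} contains the computations for smooth
foliations; its second half is needed only for the case of equality.
Section~\ref{sec:reg} solves \eqref{eq:pde} and establishes the estimates
above, and Section~\ref{sec:proof} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection*{Asymptotics, mass, and charge}
The exterior region $M$ has one end, with coordinates $x$. We extend $r=|x|$
to a smooth function $r\ge1$ on $M$. The decay conditions of \cite{Don26a}
give
\[
g_{ij}-\delta_{ij}=O_2(r^{-1}),\quad R=O(r^{-4}),\quad
k=O_1(r^{-2}),\quad \tr_gk=O(r^{-3}).
\]
Since $\P\ge0$ and $\tr_g\P=2\tr_gk$, we have $\tr_gk\ge0$ and
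$|\P|+|k|=O(r^{-3})$. Let $G=\Ric-\frac12Rg$. If the surfaces $S_j$ bound an
exhaustion of $M$ and $|S_j|=O(\min_{S_j}r^2)$, then \cite{MT16}
\begin{equation}\label{eq:mass}
m=-\frac1{8\pi}\lim_{j\to\infty}\int_{S_j}G(x^i\partial_i,\nu).
\end{equation}

We fill in $\Sigma$ by a compact connected region and extend $g$ and $k$
smoothly. An \emph{enclosing surface} is the boundary of a bounded open set
containing the interior of this region, with the outward normal. It lies in
$M$, and the fluxes of $E$ and $B$ through it are $4\pi q_E$ and $4\pi q_B$.

\subsection*{Horizons and minimizing hulls}
We use two known results, both of which also underlie the original proof.
\begin{enumerate}[I)]
\item \cite[Thm.~1.1]{Eic10} Let $\Omega$ be a compact region of an initial
data set, with $\P\ge0$ on $\Omega$ and smooth boundary
$\partial_{\rm in}\sqcup\partial_{\rm out}$. Suppose that $\theta\le0$ on
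$\partial_{\rm in}$ for the normal pointing into $\Omega$, and $\theta>0$ on
$\partial_{\rm out}$ for the normal pointing out of $\Omega$. Then an
embedded horizon in $\Omega$ separates $\partial_{\rm in}$ from
$\partial_{\rm out}$. Each of its components is a component of
$\partial_{\rm in}$ or lies in the interior of $\Omega$.
\item \cite[Thm.~1.3 and (1.15)]{HI01} A smooth enclosing surface $S$ has an
outermost enclosure of least area $S'$, the boundary of its strictly
minimizing hull. The surface $S'$ is $C^{1,1}$. It is smooth and locally area
minimizing away from $S$, and it has the same normal and mean curvature as
$S$ almost everywhere on $S\cap S'$.
\end{enumerate}
Thus $\rho_*(S)=\rho(S')$. We call $S$ \emph{outer minimizing} if $|S'|=|S|$,
and \emph{strictly outer minimizing} if $S'=S$. The next two lemmas are
standard; compare \cite[\S2.6]{Don26a}, \cite{EGP13} and \cite[\S2]{HI01}. We
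include proofs for completeness.

\begin{lemma}\label{lem:exterior}
\begin{enumerate}[(i)]
\item The only smooth enclosing surface with $\theta\le0$ is $\Sigma$.
\item An enclosing surface with connected inside and connected outside is
connected. In particular, $S'$ is connected whenever $S$ is.
\item $\Sigma$ is strictly outer minimizing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By I), applied inside a large coordinate sphere, such a surface is
enclosed by a horizon. Each component of this horizon must touch $\Sigma$,
and then equals $\Sigma$ by the strong maximum principle.

(ii) Otherwise one component, pushed slightly outward, does not separate $M$.
It determines a connected double cover of $M$ with two ends. Apply I) there,
taking for $\partial_{\rm out}$ a large sphere in one end, and for
$\partial_{\rm in}$ a large sphere in the other end together with both copies
of $\Sigma$. The resulting horizon has an interior component, which projects
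to an immersed horizon in the interior of $M$. This is excluded. Both sides
of $S'$ are connected because it has least area.

(iii) By II) and $\P\ge0$, we have $\theta\le0$ almost everywhere on the
connected surface $\Sigma'$. If $\theta=0$ almost everywhere, then $\Sigma'$
is smooth by elliptic regularity, and (i) gives $\Sigma'=\Sigma$. Otherwise
$\theta<0$ on a closed disc in $\Sigma'\setminus\Sigma$. Write $\Sigma'$ as
the graph of $u\in C^{1,1}$ over a smooth surface, and choose a smooth
$\psi\ge0$ whose critical points all lie inside the disc. The linearization
of $\theta$ at $u$ is uniformly elliptic with bounded coefficients. For large
$\lambda$, its value on $e^{\lambda\psi}$ is therefore at most $-1$ off the
disc. So for small $\delta>0$ the graph of $u+\delta e^{\lambda\psi}$ has
$\theta\le-\delta/2$ almost everywhere. Since $\theta$ is affine in the
second derivatives, mollifying gives a smooth enclosing surface with
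$\theta<0$, contrary to (i).
\end{proof}

\begin{lemma}\label{lem:open}
Let smooth enclosing surfaces $S_\tau$, $0\le\tau<\tau_0$, with $H\ge0$
foliate an outer collar of $S_0$. If $S_0$ is strictly outer minimizing, then
$S_\tau$ is outer minimizing for all small $\tau$.
\end{lemma}

\begin{proof}
As $\tau\downarrow0$, the regions bounded by $S_\tau'$ decrease to an
enclosure of $S_0$ with perimeter at most $|S_0|$. Up to a null set, this is
the region bounded by $S_0$. By the density estimate for area minimizing
boundaries, $S_\tau'$ lies in the collar for small $\tau$. There the unit
normal of the foliation has $\dv\nu=H\ge0$, so the divergence theorem gives
$|S_\tau'|\ge|S_\tau|$.
\end{proof}

\subsection*{Electromagnetic estimates}
The fields enter only through the following inequalities from
\cite[\S2]{Dol26}, in which $E_\nu$ and $B_\nu$ are the normal components.

\begin{lemma}\label{lem:EM}
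On an enclosing surface $S$,
\[
8\pi\big(\mu-J(\nu)\big)\ge E_\nu^2+B_\nu^2,\qquad
\int_S\big(E_\nu^2+B_\nu^2\big)\ge\frac{16\pi^2q^2}{|S|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp},
$8\pi(\mu-J(\nu))\ge|E|^2+|B|^2-2\langle E\times B,\nu\rangle$. The triple
product involves only the tangential parts, so
$2\langle E\times B,\nu\rangle\le|E^\top|^2+|B^\top|^2$. The second
inequality is Cauchy--Schwarz, applied to the two fluxes.
\end{proof}

\section{Monotonicity along smooth foliations}\label{sec:smooth}
\subsection{Growth formulae}
Let $f>0$ be a smooth function without critical points on a region of $M$.
Its level sets $N=N_t$ have second fundamental form $II$ and Gauss curvature
$K$. Put
\[
s:=|\nabla f|,\qquad \nu:=\frac{\nabla f}{s},\qquad w:=\frac sf,\qquad
\xi:=\theta-2w .
\]
The tangential, mixed and normal parts of $Q:=s^{-1}\nabla^2f-k$ are
\[
\chi:=II-k|_{TN},\qquad \zeta:=\nabla^N\log s-k(\nu,\cdot)^\top,\qquad
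b:=\nu(\log s)-k(\nu,\nu).
\]
Note that $\tr_N\chi=\theta$. With $\mathring\chi$ the trace-free part of
$\chi$, define
\begin{gather*}
D:=8\pi\big(\mu-J(\nu)\big)+\tfrac12|\mathring\chi|^2+|\zeta|^2\ge0,\\
Y:=s(\theta\nu-\zeta),\qquad Z:=Y-w\nabla f .
\end{gather*}
The following identities hold without any equation for $f$.

\begin{proposition}\label{prop:identity}
We have
\begin{align}
\dv Y&=s\big[K-D+\theta b+\tfrac14\theta^2\big],\label{eq:divY}\\
\dv Z&=s\big[K-D-w\tr_N\P+\xi b+\tfrac14\xi^2\big].\label{eq:divZ}
\end{align}
\end{proposition}

\begin{proof}
For a symmetric tensor $A$, let $\sigma(A)=\frac12((\tr A)^2-|A|^2)$. Since
$\nabla_\nu\nu=\nabla^N\log s$, commuting derivatives gives
\begin{equation}\label{eq:riccati}
\nu(H)+|II|^2+\Ric(\nu,\nu)=\dv(\nabla^N\log s)
=\Delta_N\log s-|\nabla^N\log s|^2 .
\end{equation}
Using the Gauss equation $\Ric(\nu,\nu)=\frac12R-K+\sigma(II)$, we obtain
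\begin{align*}
\dv\big(sH\nu-\nabla^Ns\big)
&=s\big[K-\tfrac12R+\sigma(II)+H\,\nu(\log s)-|\nabla^N\log s|^2\big]\\
&=s\big[K-\tfrac12R+\sigma(s^{-1}\nabla^2f)\big].
\end{align*}
Now $Y=sH\nu-\nabla^Ns-\P(\nabla f,\cdot)$, and
\begin{gather*}
\dv\big(\P(\nabla f,\cdot)\big)=-8\pi sJ(\nu)+\langle\P,\nabla^2f\rangle,\\
\sigma(Q)=\sigma(s^{-1}\nabla^2f)-s^{-1}\langle\P,\nabla^2f\rangle+\sigma(k),
\qquad 8\pi\mu=\tfrac12R+\sigma(k).
\end{gather*}
Hence $\dv Y=s[K-8\pi(\mu-J(\nu))+\sigma(Q)]$. This is \eqref{eq:divY},
because
$\sigma(Q)=\theta b+\frac14\theta^2-\frac12|\mathring\chi|^2-|\zeta|^2$.
Finally, $\tr_N\P=\P(\nu,\nu)+2k(\nu,\nu)$, so
\[
\dv(w\nabla f)=sw\big[H+2\nu(\log s)-w\big]
=sw\big[\theta+2b+\tr_N\P-w\big].
\]
Subtracting this from \eqref{eq:divY} gives \eqref{eq:divZ}.
\end{proof}

If $N_t$ is a connected enclosing surface, then Gauss--Bonnet and
Lemma~\ref{lem:EM} give
\begin{equation}\label{eq:GB}
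\frac1{4\pi}\int_{N_t}(K-D)\le1-\frac{4\pi q^2}{|N_t|}.
\end{equation}
Our monotone quantity is
\begin{equation}\label{eq:C}
C(t):=t-\frac1{4\pi}\int_{N_t}\langle Z,\nu\rangle
=t\Big(1-\frac1{16\pi}\int_{N_t}\theta^2+\frac1{16\pi}\int_{N_t}\xi^2\Big).
\end{equation}

\subsection{Monotonicity of $\mq$}
This subsection is used only for the case of equality. As in \cite{Dol26}, we
attach to an enclosing surface the numbers
\[
\mq:=\frac12\Big(\rho\varphi+\frac{q^2}{\rho}\Big),\qquad
W:=\varphi-\frac{q^2}{\rho^2}.
\]
We write Dong's flow in the form
\begin{equation}\label{eq:flow}
\partial_tF=\frac{2}{t\,\theta}\,\nu .
\end{equation}
It is strictly parabolic when $\theta>0$, so it has a smooth short-time
solution starting from any smooth closed surface with $\theta>0$. The first
lemma is the smooth case of Dolmen's monotonicity and rigidity.

\begin{lemma}\label{lem:flow}
Let $N_t$, $1\le t<T$, be a smooth solution of \eqref{eq:flow} by connected
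enclosing surfaces with $\theta>0$, and suppose $W(N_1)>0$. Then $W(N_t)>0$
and $\mq(N_t)\ge\mq(N_1)$. If $\mq(N_t)=m$ for all $t$, then on the region
swept out we have $k=0$ and, with the area radius $\rho$ as a coordinate,
\begin{equation}\label{eq:RN}
g=\frac{d\rho^2}{V}+\rho^2g_{S^2},\quad
V=1-\frac{2m}\rho+\frac{q^2}{\rho^2},\quad
E=\frac{q_E}{\rho^2}\nu,\quad B=\frac{q_B}{\rho^2}\nu .
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ equal to $t$ on $N_t$ has $\xi=0$. So $C=t\varphi(N_t)$, and
\eqref{eq:divZ} and \eqref{eq:GB} give $C'\ge q^2/\rho^2$. Also
$\frac d{dt}|N_t|=\frac2t|N_t|+\int_{N_t}\P(\nu,\nu)/s$, so
$\ell(t):=\rho(N_t)/t$ is nondecreasing. Hence
$C(t)\ge\varphi(N_1)+q^2\ell(t)^{-2}(1-1/t)$. This implies $W(N_t)>0$ and
\[
2\mq(N_t)=\ell C+\frac{q^2}{\ell t}\ge\ell\,\varphi(N_1)+\frac{q^2}{\ell}
\ge2\mq(N_1).
\]
The last step holds because $\ell\varphi(N_1)+q^2/\ell$ is strictly
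increasing for $\ell\ge\rho(N_1)$.

If $\mq(N_t)\equiv m$, then $\ell$ is constant and $C'=q^2/\rho^2$. Thus
$\P(\nu,\nu)=\tr_N\P=0$, which forces $\P=0$, $k=0$ and $J=0$. Moreover
\eqref{eq:GB} is an equality, so each $N_t$ is an umbilic sphere on which $s$
is constant. As $8\pi\mu\ge|E|^2+|B|^2$, equality in Lemma~\ref{lem:EM} gives
the stated $E$ and $B$, and $R=2q^2/\rho^4$. From $H=2|\nabla\rho|/\rho$ we
get $\varphi=1-|\nabla\rho|^2$, so $\mq=m$ means $|\nabla\rho|^2=V$.
Umbilicity now yields $g=V^{-1}d\rho^2+\rho^2g_0$ for a fixed metric $g_0$ on
$S^2$. Such a metric has $R=2\rho^{-2}(K_{g_0}-(\rho V)')$, and therefore
$K_{g_0}=1$.
\end{proof}

The flow cannot start smoothly at $\Sigma$, where $\theta=0$. There we use
Galloway's foliation by surfaces of constant $\theta$ \cite{Gal08}. The
monotonicity below is modeled on that of the Hawking mass along surfaces of
constant mean curvature \cite{Bra97}.

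\begin{lemma}\label{lem:collar}
A collar of $\Sigma=\Sigma_0$ has a smooth foliation $\Sigma_\tau$,
$0\le\tau<\tau_0$, such that $\theta>0$ and $W>0$ for $\tau>0$, and
$\mq(\Sigma_\tau)$ is nondecreasing. If $\mq(\Sigma_\tau)$ is constant, then
the leaves with $\tau>0$ solve \eqref{eq:flow} after reparametrization.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the linearization of $\theta$ at $\Sigma$. It has a real,
simple principal eigenvalue $\lambda$, for which both $\mathcal L$ and
$\mathcal L^*$ have positive eigenfunctions \cite[\S4]{AMS08}. By
Lemma~\ref{lem:exterior}(i), $\lambda\ge0$. The solutions of
$\mathcal L\psi=\text{const}$ are then the multiples of one positive
function: $\mathcal L^{-1}1$ if $\lambda>0$, and the principal eigenfunction
if $\lambda=0$. So the map
$(\psi,\kappa)\mapsto(\mathcal L\psi-\kappa,\int_\Sigma\psi)$, which is
Fredholm of index zero from $C^{2,\alpha}\times\mathbb R$ to
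$C^{\alpha}\times\mathbb R$, is an isomorphism. The implicit function theorem
gives a foliation with $\theta=\theta(\tau)$ constant on each leaf. By
Lemma~\ref{lem:exterior}(i) again, $\theta>0$ for $\tau>0$.

Take $f=1+\tau$; all integrals below are over $\Sigma_\tau$. By
\eqref{eq:divY},
$(\int\theta s)'=\int(K-D+\theta b+\frac14\theta^2)$, while
$(\int s)'=\int s^{-1}\Delta f=\int(\theta+b+\tr_gk)$. Using \eqref{eq:GB}
and $\tr_gk\ge0$, we find
\begin{equation}\label{eq:theta}
\theta'\int s\le4\pi y,\qquad
y:=1-\frac{q^2}{\rho^2}-\frac34\theta^2\rho^2 .
\end{equation}
Also $8\pi\rho\rho'=\int H/s\ge\theta\int1/s$. Since $\rho(\Sigma)\ge|q|$,
the function $1-q^2/\rho^2$ is positive and nondecreasing for $\tau>0$.
Integrating \eqref{eq:theta} gives $\theta\le c\tau(1-q^2/\rho^2)$ for a
constant $c$. After decreasing $\tau_0$, we therefore have $W\ge y>0$ for
$\tau>0$. By \eqref{eq:theta} and Cauchy--Schwarz,
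\[
\theta\theta'\le\frac{4\pi y\,\theta}{\int s}
\le\frac{4\pi y\,\theta\int1/s}{(4\pi\rho^2)^2}\le\frac{2y\rho'}{\rho^3}.
\]
Hence $2(\mq)'=y\rho'-\frac12\rho^3\theta\theta'\ge0$. If equality holds,
then the speed $1/s$, like $\theta$, is constant on each leaf.
\end{proof}

\section{Monotonicity along the regularized flow}\label{sec:reg}
Fix a smooth connected enclosing surface $S$, and let $M_S$ be the closed
region outside it. A positive $C^2$ solution of \eqref{eq:pde} is smooth
where $s>0$, and there the equation reads
\begin{equation}\label{eq:pde2}
\xi+ab=0,\qquad a:=\frac{\eps^2}{\eps^2+s^2}\in(0,1].
\end{equation}
Equivalently,
\begin{equation}\label{eq:pde3}
H+a\,\nu(\log s)=2w+h,\qquad h:=(1-a)\P(\nu,\nu)+a\tr_gk\ge0 .
\end{equation}
We may also view \eqref{eq:pde} as a homogeneous linear elliptic equation for
$f$, with locally bounded coefficients and no zeroth order term. The strong
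maximum principle and Hopf's lemma therefore apply.

\subsection{Existence}
\begin{proposition}\label{prop:exist}
For every $\eps>0$, equation \eqref{eq:pde} has a solution
$f\in C^{2,\alpha}_{\rm loc}(M_S)$ with $f\ge1$, $f|_S=1$ and
\[
c^{-1}r\le f\le cr,\qquad |\nabla f|\le c,
\]
where $c$ is independent of $\eps$. For some $\ell\in[c^{-1},c]$, we have
$\lambda^{-1}f(\lambda x)\to|x|/\ell$ in
$C^2_{\rm loc}(\mathbb R^3\setminus\{0\})$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
\emph{Barriers.} Let $v>0$ have no critical points. The quantities $\xi$ and
$b$ computed from $v$ do not change when $v$ is multiplied by a positive
constant. Suppose they satisfy $\xi+ab>0$ for all $a\in[0,1]$. Then, for any
solution $f$, the quotient $f/v$ has no interior local minimum, as one sees by
comparing Hessians where a multiple of $v$ touches $f$ from below. Likewise,
the opposite strict inequality excludes local maxima. For
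$v_\pm:=r\pm\sqrt r$,
\[
\xi+ab=\pm\big(1-\tfrac a4\big)r^{-3/2}+O(r^{-2}).
\]
For $v_0:=(1-d/d_0)^{-2}$, where $d<d_0$ is the distance to $S$,
\[
\xi+ab=\frac{3a-4}{d_0-d}+O(1).
\]
Fix $r_1$ large and $d_0$ small. Then $f/v_+$ has no local minimum and
$f/v_-$ has no local maximum in $\{r>r_1\}$, and $f/v_0$ has no local maximum
in $\{0<d<d_0\}$.

\emph{A priori estimates.} Let $r_2>2r_1$ and
$1\le L\le L_0:=v_+(r_2)/v_+(r_1)$. Suppose $f$ solves \eqref{eq:pde} on
$\Omega:=M_S\cap\{r\le r_2\}$, with $f=1$ on $S$ and $f=L$ on $\{r=r_2\}$.
Constants $c$ will not depend on $\eps$, $r_2$ or $L$. We have $1\le f\le L$.
The barriers give $f\le v_0$ near $S$ and
\begin{equation}\label{eq:lower}
f\ge Lv_+/v_+(r_2)\quad\text{for }r_1\le r\le r_2 .
\end{equation}
Hence $s\le c$ on $\partial\Omega$.

For the interior we use the two pairs
\[
(z,\gamma)=(\log s-\log f,\ 1)\qquad\text{and}\qquad
(z,\gamma)=(\log s+1/f,\ 1/f).
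\]
In both cases $\nabla z=\nabla\log s-\gamma w\nu$ and $0<\gamma\le1$, so
\eqref{eq:pde3} becomes
\begin{equation}\label{eq:z}
H+a\,\nu(z)=(2-a\gamma)w+h .
\end{equation}
We differentiate this along $\nu$ at an interior maximum of $z$. At such a
point $\nabla_\nu\nu=\nabla^Nz=0$ and $H\ge(2-a\gamma)w$. By
\eqref{eq:riccati} and $\nabla^2z\le0$, the derivative of the left side is at
most
\[
-\tfrac12H^2+|\Ric|\le-\tfrac12(2-a\gamma)^2w^2+cr^{-3}.
\]
On the right side, $\nu(w)=(\gamma-1)w^2$, $\nu(\gamma)\le0$ and
$\nu(a)=-2a(1-a)\gamma w\in[-w,0]$. Its derivative is thus at least
$(2-a\gamma)(\gamma-1)w^2-cr^{-3}(1+w)$. Combining the two bounds,
\begin{equation}\label{eq:grad}
\tfrac12\gamma w^2\le(2-a\gamma)\big(1-\tfrac a2\big)\gamma w^2
\le cr^{-3}(1+w).
\end{equation}
With the first pair, \eqref{eq:grad} and the boundary estimate give
$w=|\nabla\log f|\le c$ on $\Omega$. So $f\le c$ for $r\le r_1$, and the
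barrier $v_-$ gives $f\le cr$ on $\Omega$. With the second pair,
\eqref{eq:grad} now gives $s^2\le c(f/r)^3$ at an interior maximum. Hence
$s\le c$ on $\Omega$.

\emph{Solution.} For fixed $\eps$, these bounds make \eqref{eq:pde} uniformly
elliptic. The H\"older gradient estimates \cite[Thms.~13.6, 13.7]{GT01} and
Schauder theory then bound $f$ in $C^{2,\alpha}$. Write the equation as
$A^{ij}(\nabla f)\nabla_{ij}f=\mathcal B(f,\nabla f)$. Consider the compact
map on $C^{1,\alpha}(\Omega)$ that sends $v$ to the solution of
\[
A^{ij}(\nabla v)\nabla_{ij}f=\kappa\,\mathcal B(\max(v,1),\nabla v)
\]
with boundary values $1$ and $L$. It is constant when $(\kappa,L)=(0,1)$.
First raise $\kappa$ to $1$, keeping $L=1$; by the maximum principle the only
fixed point is $f\equiv1$. Then raise $L$ to $L_0$; the fixed points satisfy
$f\ge1$, solve \eqref{eq:pde}, and obey the estimates above. The
Leray--Schauder theorem \cite[Thm.~11.6]{GT01} gives a solution with $L=L_0$.
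Let $r_2\to\infty$ along a subsequence. The bound $f\ge c^{-1}r$ comes from
\eqref{eq:lower}.

\emph{Asymptotics.} The function $\lambda\mapsto\min_{r=\lambda}f/v_+$ has no
local minimum in $(r_1,\infty)$. It is therefore eventually monotone, with a
limit $1/\ell\in[c^{-1},c]$. The functions $\lambda^{-1}f(\lambda x)$ solve
\eqref{eq:pde}, with the same $\eps$, for rescaled data that converge to the
Euclidean data. By the same interior estimates, they are precompact in
$C^2_{\rm loc}(\mathbb R^3\setminus\{0\})$. Any limit is a Euclidean solution
that touches the solution $|x|/\ell$ from above. The two coincide by the
strong maximum principle.
\end{proof}

For the rest of this section, $f$ is this solution and $N_t=\{f=t\}$.

\begin{lemma}\label{lem:levels}
The regular values of $f$ include $t=1$, all large $t$, and almost every
$t>1$. For each of them $N_t$ is a smooth connected enclosing surface, and
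$N_1=S$.
\end{lemma}

\begin{proof}
The claims about $t=1$ follow from the strong maximum principle and Hopf's
lemma. Large values are regular by Proposition~\ref{prop:exist}. The
functions $A^{ij}(\nabla f)$ and $\mathcal B(f,\nabla f)$ are locally
Lipschitz, so $f\in W^{3,4}_{\rm loc}$ by \cite[Thm.~9.19]{GT01}. Sard's
theorem holds for functions of three variables in $W^{3,p}_{\rm loc}$ with
$p>3$ \cite{DeP01}, so almost every value is regular. By the maximum
principle, every component of $\{f<t\}$ contains $S$ and every component of
$\{f>t\}$ is unbounded. Both sets are thus connected, and
Lemma~\ref{lem:exterior}(ii) applies.
\end{proof}

\subsection{Growth formulae}
\begin{proposition}\label{prop:growth}
For regular values $1\le t_1<t_2$,
\[
C(t_2)-C(t_1)\ge\int_{t_1}^{t_2}
\Big(\frac{4\pi q^2}{|N_t|}+\frac3{16\pi}\int_{N_t}\xi^2\Big)dt .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:pde2}, $\xi b=-\xi^2/a\le-\xi^2$. So on $\{s>0\}$,
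\eqref{eq:divZ} and $\P\ge0$ give
\[
\dv Z\le s\,\Theta,\qquad\Theta:=K-D-\tfrac34\xi^2 .
\]
Two upper bounds allow us to integrate this across the critical set. We work
on $U:=\{t_1\le f\le t_2,\ s>0\}$, with constants that may depend on $f$ and
$t_2$. First, $K\le c+\frac14H^2$ and $H-\xi$ is bounded, so $\Theta\le c$.
Second, $\theta-w=w-ab$ and $a$ has a positive lower bound, so
\[
\langle Z,\nabla s\rangle
=s^2\big[(w-ab)\big(b+k(\nu,\nu)\big)-|\zeta|^2-k(\nu,\zeta)\big]\le cs^2 .
\]
Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$
on $[2,\infty)$. For large $j$, the divergence theorem for $\eta(js)Z$ gives
\[
\int_{N_{t_2}}\langle Z,\nu\rangle-\int_{N_{t_1}}\langle Z,\nu\rangle
\le\int_U\eta(js)\,s\,\Theta+\frac cj .
\]
Since $\Theta$ is bounded above, monotone convergence and the coarea formula
show that the right side tends to $\int_{t_1}^{t_2}\int_{N_t}\Theta\,dt$. By
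Lemma~\ref{lem:levels}, \eqref{eq:GB} holds for almost every $t$, and the
claim follows.
\end{proof}

\begin{lemma}\label{lem:ends}
We have $C(1)\ge\varphi(S)$ and $\lim_{t\to\infty}C(t)\le2m/\ell$.
\end{lemma}

\begin{proof}
Since $w\ge0$, we have $\theta^2-\xi^2=4w(\theta-w)\le\max(\theta,0)^2$. This
proves the first claim.

By Proposition~\ref{prop:exist}, $t^{-1}N_t$ converges in $C^2$ to the sphere
$|x|=\ell$. Integrate the Gauss equation, in the form
$K\le\frac14H^2-G(\nu,\nu)$, over the sphere $N_t$. With \eqref{eq:mass} and
$G=O(r^{-3})$, this gives
\[
t\Big(1-\frac1{16\pi}\int_{N_t}H^2\Big)
\le-\frac t{4\pi}\int_{N_t}G(\nu,\nu)=\frac{2m}\ell+o(1).
\]
We may replace $H$ by $\theta$ here, because $\P=O(r^{-3})$. Fix
$\Lambda>2m/\ell$. For large $t$, Proposition~\ref{prop:growth} and
\eqref{eq:C} yield
\[
tC'(t)\ge\frac{3t}{16\pi}\int_{N_t}\xi^2\ge3\big(C(t)-\Lambda\big).
\]
So $t^{-3}(C(t)-\Lambda)$ is eventually nondecreasing. It tends to zero,
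since $C(t)=O(t)$ by \eqref{eq:C}. Hence $C(t)\le\Lambda$ for large $t$.
\end{proof}

\begin{lemma}\label{lem:area}
For every $T>1$,
\[
\int_1^T\max\big(|N_t|-4\pi\ell^2t^2,\,0\big)\,dt\le\eps\Vol\{f\le T\}.
\]
\end{lemma}

\begin{proof}
Let $\Phi:=s/\sqrt{\eps^2+s^2}\in[0,1)$. In divergence form, \eqref{eq:pde}
reads
\[
\dv\Big(\frac{\nabla f}{f^2\sqrt{\eps^2+s^2}}\Big)=\frac{\Phi h}{f^2}\ge0 ,
\]
where the right side is zero at critical points. Thus $t^{-2}\int_{N_t}\Phi$
is nondecreasing along regular values, and so it is at most
$\lim_{t\to\infty}t^{-2}|N_t|=4\pi\ell^2$. It follows that
$|N_t|-4\pi\ell^2t^2\le\int_{N_t}(1-\Phi)$. Integrate in $t$, using the
coarea formula and $s(1-\Phi)\le\eps$.
\end{proof}

\section{Proof of the Charged Penrose Inequality}\label{sec:proof}
\subsection*{Proof of Theorem~\ref{thm:general}}
Let $f_i$ be the solutions from Proposition~\ref{prop:exist} for a sequence
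$\eps_i\to0$, with level sets $N^i_t$ and constants $\ell_i$.
Proposition~\ref{prop:growth} and Lemma~\ref{lem:ends} give
\begin{equation}\label{eq:eps}
\frac{2m}{\ell_i}\ge\varphi(S)+\int_1^\infty\frac{4\pi q^2}{|N^i_t|}\,dt .
\end{equation}
The volumes in Lemma~\ref{lem:area} are bounded independently of $i$, because
$f_i\ge c^{-1}r$. After passing to a subsequence, we thus have
$\ell_i\to\ell>0$ and
\[
\limsup_{i\to\infty}|N^i_t|\le4\pi\ell^2t^2\qquad\text{for a.e.\ }t>1 .
\]
Each regular $N^i_t$ encloses $S$, so letting $t\downarrow1$ shows that
$\ell\ge\rho_*(S)$. Fatou's lemma in \eqref{eq:eps} gives
\[
2m\ge\ell\,\varphi(S)+\frac{q^2}{\ell}.
\]
By hypothesis the right side is nondecreasing in $\ell$ for
$\ell\ge\rho_*(S)$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\rho_0:=\rho(\Sigma)\ge|q|$. We have $\varphi(\Sigma)=1$, and
$\rho_*(\Sigma)=\rho_0$ by Lemma~\ref{lem:exterior}(iii). So
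Theorem~\ref{thm:general} gives $2m\ge\rho_0+q^2/\rho_0$, which is
\eqref{eq:main}. On the slice \eqref{eq:RN} the horizon radius is a zero of
$V$, so equality holds there.

Suppose conversely that $m=\mq(\Sigma)$. Then
$V=\rho^{-2}(\rho-\rho_0)(\rho-q^2/\rho_0)$ is positive for $\rho>\rho_0$.
Call a smooth connected enclosing surface in the interior of $M$
\emph{optimal} if it is outer minimizing and satisfies $\theta>0$, $W>0$ and
$\mq\ge m$. By Theorem~\ref{thm:general}, an optimal surface has $\mq=m$. We
show that such surfaces foliate the interior of $M$.

\emph{Step 1: an optimal surface $S$ is strictly outer minimizing.}
Suppose $S'\ne S$. Since $|S'|=|S|$, the surface $S'$ misses a part of $S$ of
positive area, on which $\theta>0$. On $S'\setminus S$ we have
$\theta=-\P(\nu,\nu)\le0$. Hence $\varphi(S')>\varphi(S)$ by II). Approximate
the connected $C^{1,1}$ surface $S'$ by smooth surfaces in $C^1\cap W^{2,2}$.
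Along the approximation, $\varphi\to\varphi(S')$ and $\rho_*\to\rho(S)$.
Theorem~\ref{thm:general} then gives $m\ge\mq(S')>\mq(S)=m$, a contradiction.

\emph{Step 2: the foliation starts.}
By Lemmas~\ref{lem:exterior}(iii), \ref{lem:open} and~\ref{lem:collar}, the
surfaces $\Sigma_\tau$ are optimal for small $\tau>0$. So
$\mq(\Sigma_\tau)=m$, and by Lemma~\ref{lem:collar} they solve
\eqref{eq:flow} after reparametrization. Continue this solution for as long
as it consists of optimal surfaces, and let $(\rho_0,\rho_1)$ be the range of
their area radii. By Lemma~\ref{lem:flow}, $k=0$ and \eqref{eq:RN} holds on
the region swept out.

\emph{Step 3: the foliation does not stop.}
Suppose $\rho_1<\infty$. By \eqref{eq:RN} the leaves are parallel surfaces.
As $\rho\uparrow\rho_1$, the normal exponential map of a fixed leaf shows
that they converge smoothly to an immersed sphere $S$. Since the leaves are
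embedded and disjoint, two sheets of $S$ could meet only tangentially, with
their outer sides facing each other. For small $\delta$, adding a ball of
radius $\delta$ about the contact point to the regions bounded by the leaves
near $S$ would then lower their boundary area by $2\pi\delta^2-O(\delta^3)$.
This is impossible, since the leaves are outer minimizing. So $S$ is
embedded.

Every surface enclosing $S$ encloses all the leaves, so $S$ is outer
minimizing. On $S$ we also have $\mq=m$, $\theta=2\sqrt{V(\rho_1)}/\rho_1>0$,
and $W=2(m\rho_1-q^2)/\rho_1^2>0$, because $m\rho_0\ge q^2$. Thus $S$ is
optimal. By Step~1 and Lemmas~\ref{lem:open} and~\ref{lem:flow}, the
short-time solution of \eqref{eq:flow} starting from $S$ consists of optimal
surfaces. This contradicts the choice of $\rho_1$.

Hence $\rho_1=\infty$. The region swept out is then open and closed in the
interior of $M$, so $k=0$ and \eqref{eq:RN} holds on the whole interior. The
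distance $\int_{\rho_0}^{\rho}V^{-1/2}$ from $\Sigma$ to a leaf is finite, so
$\rho_0$ is a simple zero of $V$. Therefore $\rho_0>|q|$, which gives $m>|q|$
and $\rho_0=m+\sqrt{m^2-q^2}$. In Gaussian coordinates the identification
extends to $\Sigma$. Thus $(M,g;E,B)$ is the slice $\{\rho\ge\rho_0\}$ of the
sub-extremal Reissner--Nordstr\"om spacetime with mass $m$ and charges
$q_E,q_B$. \qed

\begin{thebibliography}{AMMO22}

\bibitem[AMMO22]{AMMO22}
V.~Agostiniani, C.~Mantegazza, L.~Mazzieri, and F.~Oronzio,
\emph{Riemannian Penrose inequality via nonlinear potential theory},
arXiv:2205.11642.

\bibitem[AMO24]{AMO24}
V.~Agostiniani, L.~Mazzieri, and F.~Oronzio,
\emph{A Green's function proof of the positive mass theorem},
Comm. Math. Phys. \textbf{405} (2024); arXiv:2108.08402.

\bibitem[AMS08]{AMS08}
L.~Andersson, M.~Mars, and W.~Simon,
\emph{Stability of marginally outer trapped surfaces and existence of
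marginally outer trapped tubes},
Adv. Theor. Math. Phys. \textbf{12} (2008), 853--888.

\bibitem[Bra97]{Bra97}
H.~L. Bray,
\emph{The Penrose inequality in general relativity and volume comparison
theorems involving scalar curvature},
Ph.D. thesis, Stanford University, 1997; arXiv:0902.3241.

\bibitem[DeP01]{DeP01}
L.~De~Pascale,
\emph{The Morse--Sard theorem in Sobolev spaces},
Indiana Univ. Math. J. \textbf{50} (2001), 1371--1386.

\bibitem[DK12]{DK12}
M.~M. Disconzi and M.~A. Khuri,
\emph{On the Penrose inequality for charged black holes},
Classical Quantum Gravity \textbf{29} (2012), 245019.

\bibitem[Dol26]{Dol26}
T.~Dolmen,
\emph{The Penrose inequality with charge for 2-convex initial data sets},
arXiv:2607.29447.

\bibitem[Don26a]{Don26a}
C.~Dong,
\emph{The Penrose conjecture for initial data sets satisfying a 2-convexity
condition}, arXiv:2607.20741.

\bibitem[Don26b]{Don26b}
C.~Dong,
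\emph{The $\sigma$-inverse mean curvature flow and the generalized Penrose
conjecture}, arXiv:2605.26504.

\bibitem[Eic10]{Eic10}
M.~Eichmair,
\emph{Existence, regularity, and properties of generalized apparent horizons},
Comm. Math. Phys. \textbf{294} (2010), 745--760.

\bibitem[EGP13]{EGP13}
M.~Eichmair, G.~J. Galloway, and D.~Pollack,
\emph{Topological censorship from the initial data point of view},
J. Differential Geom. \textbf{95} (2013), 389--405.

\bibitem[Gal08]{Gal08}
G.~J. Galloway,
\emph{Rigidity of marginally trapped surfaces and the topology of black holes},
Comm. Anal. Geom. \textbf{16} (2008), 217--229.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order},
Classics in Mathematics, Springer, 2001.

\bibitem[Hir25]{Hir25}
S.~Hirsch,
\emph{Hawking mass monotonicity for initial data sets},
Asian J. Math. \textbf{29} (2025); arXiv:2210.12237.

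\bibitem[HKK22]{HKK22}
S.~Hirsch, D.~Kazaras, and M.~Khuri,
\emph{Spacetime harmonic functions and the mass of 3-dimensional
asymptotically flat initial data for the Einstein equations},
J. Differential Geom. \textbf{122} (2022), 223--258.

\bibitem[HI01]{HI01}
G.~Huisken and T.~Ilmanen,
\emph{The inverse mean curvature flow and the Riemannian Penrose inequality},
J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem[Jan79]{Jan79}
P.~S. Jang,
\emph{Note on cosmic censorship},
Phys. Rev. D \textbf{20} (1979), 834--838.

\bibitem[KWY17]{KWY17}
M.~Khuri, G.~Weinstein, and S.~Yamada,
\emph{Proof of the Riemannian Penrose inequality with charge for multiple
black holes},
J. Differential Geom. \textbf{106} (2017), 451--498.

\bibitem[MT16]{MT16}
P.~Miao and L.-F. Tam,
\emph{Evaluation of the ADM mass and center of mass via the Ricci tensor},
Proc. Amer. Math. Soc. \textbf{144} (2016), 753--761.

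\bibitem[OAI26]{OAI26}
OpenAI,
\emph{The spacetime Penrose inequality with charge and original-data
rigidity}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem[Pen73]{Pen73}
R.~Penrose,
\emph{Naked singularities},
Ann. New York Acad. Sci. \textbf{224} (1973), 125--134.

\bibitem[Ste22]{Ste22}
D.~Stern,
\emph{Scalar curvature and harmonic maps to $S^1$},
J. Differential Geom. \textbf{122} (2022), 259--269.

\end{thebibliography}
\end{document}
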